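\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Packing surfaces into a null set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note gives a short, self-contained proof of a theorem of Wisewell
\cite[Theorem~2]{wisewell}:

\begin{thm}\label{thm:old}
There exists $\psi:\R^p\to\R^q$ for which the following holds. Let $d<n$ and
$p\le n-d\le q$, and let $f:\R^p\times\R^q\times\R^d\to\R^{n-d}$ be
measurable. Assume, for almost every $t$, that
$(y,\omega)\mapsto f(y,\omega,t)$ is $C^1$, with
$\partial f/\partial\omega$ Lipschitz and everywhere of rank $n-d$. Then
$$E_f:=\bigl\{\bigl(f(y,\psi(y),t),\,t\bigr):y\in\R^p,\ t\in\R^d\bigr\}$$
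is a Lebesgue null subset of $\R^n$.
\end{thm}

The graphs of the maps $t\mapsto f(y,\omega,t)$ form a family of
$d$-dimensional surfaces. The theorem selects one of them for each $y$, by a
rule $\omega=\psi(y)$ that is the same for all families, in such a way that
their union is null. The case $d=n-1$, $p=q=1$, $f=g(y,t)-\omega$ is due to
Sawyer \cite{sawyer}. Fraser \cite{fraser} has adapted the construction to
local fields, and the theorem was recently applied to Nikodym-type sets in
\cite{nikodym}.

The proof in \cite{wisewell} looks for one scale at which the variation of
$\psi$ cancels that of $y$ at all points simultaneously. Its main
complications come from this requirement, and we avoid them by letting the
scale depend on the point. For $\psi$ we can then take a series with constant
coefficients, a matrix version of the one in Bishop's construction of a
Besicovitch set \cite{bishop}. Since we never compare derivatives at different
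points, two of the hypotheses drop out.

\begin{thm}\label{thm:new}
Theorem~\ref{thm:old} remains true if, for almost every $t$, the map
$(y,\omega)\mapsto f(y,\omega,t)$ is only assumed to be differentiable, with
$\partial f/\partial\omega$ everywhere of rank $n-d$.
\end{thm}

In Section~\ref{sec:psi} we construct $\psi$ and check that it is nearly
affine on each cube of a grid, with a slope that depends only on the size of
the cube. In Section~\ref{sec:slices} we deduce that almost every slice of
$E_f$ is null, and finish with Fubini's theorem.

\section[Construction of psi]{Construction of $\boldsymbol{\psi}$}
\label{sec:psi}
Vectors carry the maximum norm $|\cdot|$, and matrices the corresponding
operator norm $\|\cdot\|$. List the rational $q\times p$ matrices as
$A_1,A_2,\dots$, inserting enough zero matrices that $\|A_k\|\le\sqrt k$ for
all $k$. Every real $q\times p$ matrix is the limit of a subsequence of
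$(A_k)$.

A \emph{cube of level} $k\ge1$ is a set $Q=\frac1{k!}(v+[0,1)^p)$ with
$v\in\Z^p$; its side is $\ell(Q)=1/k!$. Any two cubes are nested or disjoint.
Let $[y]_k=\lfloor k!\,y\rfloor/k!$, rounded coordinatewise, be the corner of
the cube of level $k$ containing $y$, and define
$$\psi(y)=\sum_{k=1}^\infty A_k\Delta_k(y),\qquad\text{where}\quad
\Delta_k(y)=[y]_{k+1}-[y]_k\in[0,1/k!)^p.$$
The function $\psi$ is bounded by $\sum\sqrt k/k!$, so for each cube $Q$ the
set
$$K_Q=\overline{\{(y,\psi(y)):y\in Q\}}$$
is compact. If $Q$ is divided into its finitely many subcubes $Q'$ of some
higher level, then $K_Q$ is the union of the sets $K_{Q'}$.

\begin{lem}\label{lem:affine}
If $Q$ has level $k$ and $(y,\omega),(y',\omega')\in K_Q$, then
$$|y'-y|\le\frac1{k!}\qquad\text{and}\qquad
|\omega'-\omega-A_k(y'-y)|\le\frac{4}{\sqrt k\,k!}.$$
\end{lem}

\begin{proof}
Both inequalities pass to the closure, so we may assume that $y,y'\in Q$,
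$\omega=\psi(y)$ and $\omega'=\psi(y')$. The first is then clear. The vectors
$\delta_j=\Delta_j(y')-\Delta_j(y)$ vanish for $j<k$, satisfy
$|\delta_j|\le1/j!$, and add up to $y'-y$. Hence
$$|\omega'-\omega-A_k(y'-y)|
=\Bigl|\sum_{j>k}(A_j-A_k)\delta_j\Bigr|
\le\sum_{j>k}\frac{2\sqrt j}{j!}
\le\frac{4\sqrt{k+1}}{(k+1)!}\le\frac4{\sqrt k\,k!},$$
because each term of the last series is less than half of the preceding one.
\end{proof}

\section{Slices are null}\label{sec:slices}
Write $m=n-d$, so that $m\ge p$ and $m\ge1$, and let $\lambda$ be Lebesgue
measure on $\R^m$. The next lemma deals with a single value of $t$.

\begin{lem}\label{lem:slice}
Let $F:\R^p\times\R^q\to\R^m$ be differentiable, with $\partial_\omega F$
everywhere of rank $m$. Then $\lambda(F(K_U))=0$ for every cube $U$ of
level~$1$.
\end{lem}

\begin{proof}
Fix $\eps>0$, and call a cube $Q\subseteq U$ \emph{good} if
$\lambda(F(K_Q))\le\eps\,\ell(Q)^p$. We claim that every point
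$z=(y,\omega)$ of $K_U$ lies in $K_Q$ for some good $Q$.

Since $\partial_\omega F(z)$ is onto, there is a $q\times p$ matrix $A$ such
that
$$L:=\partial_yF(z)+\partial_\omega F(z)A$$
is zero. For each $k$ choose a cube $Q_k\subseteq U$ of level $k$ with
$z\in K_{Q_k}$, and let $k\to\infty$ along a subsequence for which
$A_k\to A$. By Lemma~\ref{lem:affine}, uniformly for
$z'=(y',\omega')\in K_{Q_k}$,
$$\omega'-\omega=A(y'-y)+o(1/k!)\qquad\text{and}\qquad|z'-z|=O(1/k!).$$
Differentiability of $F$ at $z$ therefore gives, again uniformly,
\begin{equation}\label{eq:linear}
F(z')-F(z)=L(y'-y)+o(1/k!).
\end{equation}
As $L=0$, the compact set $F(K_{Q_k})$ has diameter $o(\ell(Q_k))$, and so has
measure $o(\ell(Q_k)^m)$. Since $m\ge p$, some $Q_k$ is good, as claimed.

Every good cube lies in a maximal good cube. The maximal good cubes are
disjoint subsets of the unit cube $U$, and by the claim their sets $K_Q$ cover
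$K_U$. Summing over them,
$$\lambda(F(K_U))\le\sum_Q\lambda(F(K_Q))\le\eps\sum_Q\ell(Q)^p\le\eps.$$
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Let $T\subseteq\R^d$ be the set, of full measure, of those $t$ at which the
hypotheses hold. By Fubini's theorem, $t\mapsto f(z,t)$ is measurable on $T$
for almost every $z=(y,\omega)$, and hence for every $z$ by continuity in $z$.
Given a cube $U$ of level~$1$, take a dense sequence $(z_j)$ in $K_U$. The set
$$S_U=\bigl\{(x,t)\in\R^m\times T:\inf_j|x-f(z_j,t)|=0\bigr\}$$
is then measurable. By compactness and continuity its slice at $t\in T$ is
exactly $f(K_U,t)$, which is null by Lemma~\ref{lem:slice}. So $S_U$ is null,
by Fubini's theorem. Finally, $E_f$ is covered by the countably many sets
$S_U$ together with the null set $\R^m\times(\R^d\setminus T)$.
\end{proof}

\section{Discussion}
The factorial scales, the argument by slices and the cancellation equation
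$L=0$ are taken from Sawyer and Wisewell \cite{sawyer,wisewell}. The idea of
running through a dense sequence of slopes, one for each scale, is in Bishop's
note \cite{bishop}. Indeed, with $A_0=0$, summation by parts gives
$$\psi(y)=\sum_{k=1}^\infty(A_k-A_{k-1})(y-[y]_k),$$
which is his sawtooth series with matrices in place of numbers and $k!$ in
place of $2^k$. Bishop treats lines in the plane, where one slope serves for a
whole slice. Passing to maximal cubes is a standard device, and our use of it
resembles the easy case of Sard's theorem. Maps whose oscillation is
controlled only along a sequence of scales depending on the point are studied
by Balogh and Cs\"ornyei \cite{balogh}. Laczkovich and M\'ath\'e \cite{graphnull}
use compact sets in place of graphs, and a pointwise choice of slope with
Vitali's covering theorem, to pack translates of a given absolutely continuous
plane curve.

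In \cite{wisewell} the coefficients of $\psi$ are matrix-valued functions of
the earlier digits of $y$, drawn from finite nets in spaces of such functions.
The nets have to be counted, and the count is balanced against a $\log\log$
growth bound and the Lipschitz hypothesis in a five-term expansion of $f$.
Here the single expansion \eqref{eq:linear} replaces all of this, and
compactness of $K_U$ replaces the appeal to the Souslin operation. Wisewell
remarks that the Lipschitz hypothesis could be removed by letting $\psi$ depend
on $f$, and suggests that the $C^1$ hypothesis might be relaxed.
Theorem~\ref{thm:new} does both while keeping $\psi$ universal. By Sawyer's
examples \cite{sawyer}, H\"older continuity of order less than $1$ would not
suffice.

The proof also shows that one free parameter is enough: the conditions
$q\ge n-d$ and $\operatorname{rank}\partial f/\partial\omega=n-d$ can be
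replaced by the condition that $\partial f/\partial\omega$ is nowhere zero. To
see this, note that Lemma~\ref{lem:slice} only needs an $A$ for which $L$ is
not onto. For then \eqref{eq:linear} places $F(K_{Q_k})$ within $O(1/k!)$ of a
point and within $o(1/k!)$ of a hyperplane, so its measure is still
$o(\ell(Q_k)^m)$. If $\partial_yF(z)$ is not onto, take $A=0$. Otherwise $p=m$
and $\partial_yF(z)$ is invertible. Choose $w$ with
$\partial_\omega F(z)w\ne0$, put
$v=-(\partial_yF(z))^{-1}\partial_\omega F(z)w\ne0$, and take any $A$ with
$Av=w$. Then $Lv=0$, so the square matrix $L$ is not onto.

\end{document}
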